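\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\prob}[2]{\mbox{$1|\,#1\,|\sum #2$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Simple 2.415-Approximation for Total Weighted Completion Time on a Single Machine with Release Dates and Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $(1+\sqrt2)$-approximation algorithm for minimizing total weighted completion time on one machine, without preemption, under release dates and precedence constraints. It solves one linear program of polynomial size and then performs one pass of delayed list scheduling. Since $1+\sqrt2<\sqrt e/(\sqrt e-1)$, this implies Skutella's $2.542$-approximation theorem~\cite{Skutella16}. The proof consists of two short lemmas and uses no auxiliary preemptive schedule, no $\alpha$-points, and no randomization.
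\end{abstract}

\section{Introduction}

An instance of the problem \prob{r_j,\,prec}{w_jC_j} consists of jobs $N=\{1,\dots,n\}$ and a partial order~$\prec$ on~$N$. Job~$j$ has a processing time~$p_j$, a release date~$r_j$, and a weight~$w_j$, all nonnegative rationals. A single machine must process the jobs one at a time and without interruption. Job~$k$ may start only when time~$r_k$ has been reached and all jobs $j\prec k$ are finished. Writing $C_j$ for the completion time of~$j$, we seek a schedule that minimizes $\sum_jw_jC_j$. Raising each release date to the latest release date of a predecessor, where the latter is larger, does not affect the set of feasible schedules. Hence we assume that $r_j\le r_k$ whenever $j\prec k$.

\paragraph{Complexity.}
Either release dates or precedence constraints alone make the problem strongly NP-hard~\cite{GJ79}. Under a variant of the Unique Games Conjecture, no constant ratio below~$2$ is achievable, even if all release dates are zero~\cite{BK09}.

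\paragraph{List scheduling.}
Suppose the jobs are listed in an order consistent with~$\prec$. If we follow the list strictly, a job with a late release date holds up everything behind it. If we instead always start the first \emph{released} job, a long and unimportant job may block an urgent one that arrives a moment later. \emph{Delayed list scheduling} also selects the first released job, but never starts a job~$j$ before time~$p_j$. A job started at time~$s$ therefore leaves the machine by time~$2s$. This rule comes from online scheduling without precedence constraints. Hoogeveen and Vestjens~\cite{HV96} use it with the list sorted by~$p_j$, and Anderson and Potts~\cite{AP04} with the list sorted by~$p_j/w_j$.

\paragraph{Known techniques and results.}
Schulz~\cite{Schulz96} and Hall, Schulz, Shmoys, and Wein~\cite{HSSW97} obtain ratio~$3$ by sorting the jobs by their completion times in a linear programming (LP) relaxation and following this list strictly. Schulz and Skutella~\cite{SS97} reach $e+\varepsilon$ using random $\alpha$-points. Skutella~\cite{Skutella16} proves that there is a deterministic polynomial-time algorithm with ratio $\sqrt e/(\sqrt e-1)\approx2.5415$. He solves an LP of exponential size, builds from it a preemptive schedule on a machine of double speed, converts that schedule by means of $\alpha$-points with an exponential density, and finally derandomizes.

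The best ratio we know of is $2+\varepsilon$, due to Sitters and Yang~\cite{SY18}, whose work is the closest to ours. They show that always starting the first released job in LP order gives ratio~$2$ if $p_j\le r_j$ for all~$j$. For general instances they decompose the job set along a randomly shifted geometric grid, guess the start times of certain long jobs in each part, and solve a new LP for each guess.

\paragraph{Our contribution.}
We show that delayed list scheduling in LP order has ratio $1+\sqrt2<2.415$ on all instances, which gives a simpler proof of Skutella's theorem with a better constant. The proof compares two bounds expressed in the same three quantities: the earliest release date, the total length, and the longest job of a set of jobs. Section~\ref{sec:lp} bounds the LP completion times from below, and Section~\ref{sec:list} bounds the actual completion times from above. The only outside fact we use is that linear programs can be solved in polynomial time. Section~\ref{sec:conclusion} lowers the constant to~$2.273$.

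The scheduling rule is that of~\cite{HV96,AP04}, the LP inequality is classical, and the treatment of a blocking job in Lemma~\ref{lem:schedule} follows~\cite{SY18}. The new step is to pay for the deliberate idle time with the term $\frac12\sum p_j^2$ of the LP inequality, a term that the relaxation in~\cite{Skutella16} omits. This bypasses the intermediate results of~\cite{Skutella16} on double speed machines and on that relaxation, which we neither use nor reprove.

\section{A lower bound on LP completion times}
\label{sec:lp}

For a nonempty set $S\subseteq N$, let
\[
r_{\min}(S):=\min_{j\in S}r_j,\qquad p(S):=\sum_{j\in S}p_j,\qquad p_{\max}(S):=\max_{j\in S}p_j.
\]
We use completion time variables~$C_j$ together with linear ordering variables~$x_{jk}$ in the style of Potts~\cite{Potts80}:
\begin{align}
\min\quad&\sum_{j\in N}w_jC_j\notag\\
\text{s.t.}\quad&C_j\le C_k&&\text{for all $j\prec k$,}\label{eq:prec}\\
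&x_{jk}+x_{kj}=1,\quad x_{jk}\ge0&&\text{for all $j\ne k$,}\label{eq:order}\\
&C_k\ge r_i+p_k+\sum_{j\ne k:\ r_j\ge r_i}p_jx_{jk}&&\text{for all $i,k$ with $r_i\le r_k$.}\label{eq:load}
\end{align}
Every feasible schedule, even a preemptive one, yields a solution of the same cost. Indeed, order the jobs by completion time, breaking ties arbitrarily, and let $x_{jk}$ be~$1$ if $j$ comes before~$k$ and $0$ otherwise. Then \eqref{eq:load} holds because all the work it counts is done within $[r_i,C_k]$.

The LP has $O(n^2)$ variables and constraints, so we can compute an optimal solution $(C^*,x^*)$ in polynomial time. By~\eqref{eq:prec}, we may number the jobs so that
\begin{equation}\label{eq:list}
C^*_1\le\dots\le C^*_n,\qquad\text{and}\qquad j<k\ \text{ whenever }j\prec k.
\end{equation}

\begin{lemma}\label{lem:lp}
For every job~$k$ and every nonempty $S\subseteq\{1,\dots,k\}$,
\[
C^*_k\ge r_{\min}(S)+(\sqrt2-1)\bigl(p(S)+p_{\max}(S)\bigr).
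\]
\end{lemma}

\begin{proof}
Abbreviate $r:=r_{\min}(S)$, $P:=p(S)$, and $q:=p_{\max}(S)$. Apply~\eqref{eq:load} with a job $i\in S$ released at~$r$, and drop the terms of jobs outside~$S$. Together with~\eqref{eq:list}, this gives
\[
C^*_k\ge C^*_h\ge r+p_h+\sum_{j\in S\setminus\{h\}}p_jx^*_{jh}\qquad\text{for all $h\in S$.}
\]
If $P=0$, we are done. Otherwise, multiply by~$p_h$ and sum over $h\in S$. By~\eqref{eq:order}, each pair $\{j,h\}\subseteq S$ of distinct jobs contributes exactly~$p_jp_h$. Hence
\begin{equation}\label{eq:quadratic}
P\,C^*_k\ \ge\ rP+\tfrac12P^2+\tfrac12\sum_{h\in S}p_h^2\ \ge\ rP+\tfrac12(P^2+q^2).
\end{equation}
The number $a:=\sqrt2-1$ satisfies $2a+a^2=1$, so
\[
P^2+q^2=2aP(P+q)+(q-aP)^2\ge2aP(P+q).
\]
Substitute this into~\eqref{eq:quadratic} and divide by~$P$.
\end{proof}

The first inequality in~\eqref{eq:quadratic} comes from the well-known parallel inequalities with release dates; see~\cite{Queyranne93,Goemans96,HSSW97}. The ordering variables serve only to express them in polynomial size.

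\section{Delayed list scheduling in LP order}
\label{sec:list}

We now turn the list~\eqref{eq:list} into a schedule.

\begin{theorem}\label{thm:main}
For every instance of \prob{r_j,\,prec}{w_jC_j}, a feasible nonpreemptive schedule with
\[
C_k\le(1+\sqrt2)\,C^*_k\qquad\text{for all $k\in N$}
\]
can be computed deterministically in polynomial time.
\end{theorem}

The algorithm maintains a time~$t$, initially~$0$. Among the unscheduled jobs~$j$ with $r_j\le t$, if there are any, the one of smallest index is called the \emph{candidate}. As long as unscheduled jobs remain, the algorithm performs one of two steps.
\begin{description}
\item[Run.] If there is a candidate~$j$ and $p_j\le t$, process $j$ during $[t,t+p_j]$ and advance $t$ to $t+p_j$.
\item[Wait.] Otherwise, advance $t$ to the smallest of the numbers $r_1,\dots,r_n$, $p_1,\dots,p_n$ that exceeds~$t$.
\end{description}
In the second case such a number exists, since some unscheduled job has $r_j>t$ or $p_j>t$. There are $n$ runs and at most $2n$ waits. The schedule clearly respects release dates. It also respects precedence constraints: if $j\prec k$, then $r_j\le r_k$ and $j<k$, so $k$ cannot be the candidate while $j$ is unscheduled.

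\begin{lemma}\label{lem:schedule}
For every job~$k$ there is a nonempty $S\subseteq\{1,\dots,k\}$ with
\[
C_k\le p(S)+\max\{2r_{\min}(S),\,p_{\max}(S)\}.
\]
\end{lemma}

\begin{proof}
Take the longest sequence of consecutive steps that ends with the run of~$k$ and consists only of runs of jobs in $\{1,\dots,k\}$. Let $S$ be the set of these jobs and $t$ the time at which the sequence begins. Then $C_k=t+p(S)$, so it remains to bound~$t$. If no step precedes the sequence, then $t=0$. Otherwise, consider the step just before it, which leads from some time~$s$ to~$t$.

\emph{Case 1: $s<r_{\min}(S)$.} If the step is a run, then $t\le2s$. If it is a wait, then $t\le r_{\min}(S)$. Either way, $t\le2r_{\min}(S)$.

\emph{Case 2: $s\ge r_{\min}(S)$.} Some job of~$S$ is released and unscheduled, so the step has a candidate $j\le k$. By maximality of the sequence, the step does not run~$j$. It is therefore a wait with $s<p_j$, and so $t\le p_j$. As $j$ is already released and $j\le k$, it is run no later than~$k$. Thus $j\in S$ and $t\le p_{\max}(S)$.
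\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix~$k$ and take $S$ from Lemma~\ref{lem:schedule}. Then
\[
C_k\le2r_{\min}(S)+p(S)+p_{\max}(S)\le(1+\sqrt2)\,C^*_k,
\]
where the second inequality is Lemma~\ref{lem:lp} multiplied by $1+\sqrt2>2$.
\end{proof}

Taking the weighted sum over all jobs gives the approximation result.

\begin{corollary}\label{cor:main}
The cost of the computed schedule is at most $1+\sqrt2$ times the value of the LP~\eqref{eq:prec}--\eqref{eq:load}, and hence at most $1+\sqrt2$ times the cost of any feasible schedule, preemptive or not. In particular, \prob{r_j,\,prec}{w_jC_j} has a deterministic polynomial-time $\sqrt e/(\sqrt e-1)$-approximation algorithm.
\end{corollary}

\section{Concluding remarks}
\label{sec:conclusion}

A slightly shorter delay improves the constant. Let $\gamma:=11/14$ and $\rho:=1+1/\gamma=25/11$. Run the candidate~$j$ as soon as $\gamma p_j\le t$, and use the numbers $\gamma p_j$ in place of the~$p_j$ when waiting. In the proof of Lemma~\ref{lem:schedule}, a run starting at~$s$ now ends by~$\rho s$, and a wait with candidate~$j$ ends by~$\gamma p_j$. In the notation of Lemma~\ref{lem:lp}, we get $C_k\le\rho r+P+\gamma q$. Since $\rho(\rho-2)=75/121\ge121/196=\gamma^2$, the inequality of arithmetic and geometric means gives $(\rho-2)P^2+\rho q^2\ge2\gamma Pq$, that is,
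\[
\tfrac{\rho}{2}(P^2+q^2)\ge P(P+\gamma q).
\]
By~\eqref{eq:quadratic}, or by $C_k^*\ge r$ if $P=0$, it follows that $C_k\le\rho\,C^*_k$. So Theorem~\ref{thm:main} and Corollary~\ref{cor:main} also hold with the constant $25/11<2.273$.

This does not match the ratio $2+\varepsilon$ of the more involved algorithm of Sitters and Yang~\cite{SY18}. Whether ratio exactly~$2$ is attainable in the presence of release dates appears to be open; see also~\cite{JW23}.

\end{document}
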